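\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\M}{\mathcal M}
\newcommand{\Y}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\RR}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\calo}{\mathcal O}
\newcommand{\Hf}{\mathsf H}
\newcommand{\Kf}{\mathsf K}
\newcommand{\Tf}{\mathsf T}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{H\!H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
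\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ec}{ecodim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{Smoothings of symplectic quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Calogero--Moser deformation of a symplectic quotient singularity
$V/G$ is known to be versal among Poisson deformations. We study the
much larger class of all flat deformations, and show that the
Calogero--Moser spaces still control the existence of a smooth fiber.

Our main result is that, apart from finitely many irreducible groups
which we leave undecided, $V/G$ has a smoothing of any kind if and only
if its general Calogero--Moser space is smooth, that is, if and only if
it has a projective symplectic resolution. There are no exceptions in
dimension $\geq 10$, and none among Coxeter groups. In particular,
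$(\h\oplus\h^*)/G$ cannot be smoothed when $G$ is a Weyl group of type
$D$, $E$, $F$ or $G$.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Main results.}

\subsection{Introduction.}
Fix a complex symplectic vector space $V$ and a finite group
$G\subset Sp(V)$. By a \emph{reflection} we mean an element of $G$ whose
fixed space has codimension $2$. Let $C$ be the space of
conjugation-invariant functions on the set of reflections. Etingof and
Ginzburg \cite{EG} constructed a flat family $\{\M_c\}_{c\in C}$ of
affine Poisson varieties with $\M_0=V/G$, the \emph{Calogero--Moser
deformation}.

Ginzburg and Kaledin \cite[Theorem 1.18]{GK} proved that this family is
a versal Poisson deformation, provided its general member is smooth.
Bellamy \cite{Be2}, building on the work of Namikawa \cite{N2}, removed
the smoothness assumption. As a result, $V/G$ has a smooth
\emph{Poisson} deformation exactly when the general $\M_c$ is smooth,
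and exactly when $V/G$ has a projective symplectic resolution. These
conditions fail for the Weyl groups of types $D$, $E$, $F$, $G$
(\cite{Go1}, \cite[Theorem 1.1]{GK}). They have since been decided for
all complex reflection groups \cite{Be1}, and for all but finitely many
irreducible groups, see \cite{BS,BST} and the references there.

If $\dim V>2$ and $G$ contains a reflection, then the space of first
order flat deformations of $V/G$ is infinite-dimensional, and only a
finite-dimensional part of it is Poisson. The results above say nothing
about the other directions. For \emph{projective} symplectic varieties,
Namikawa \cite{N1} showed that an arbitrary smoothing forces the
existence of a symplectic resolution, but his argument needs
compactness. Here we study the local question for $V/G$.

We call $V/G$ \emph{smoothable} if its germ at the origin is the special
fiber of a flat map of analytic germs $t:(\Y,0)\to(\C,0)$ whose other
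fibers are smooth. No Poisson structure or grading on $\Y$ is assumed.
A projective symplectic resolution yields a smoothing
\cite[Corollary 1.21]{GK}, so our first result strengthens
\cite[Theorem 1.1]{GK}.

\begin{theorem}\label{cox}
Let $G\subset GL(\h)$ be an irreducible finite Coxeter group which is
not of type $A_n$ or $B_n=C_n$. Then $(\h\oplus\h^*)/G$ is not
smoothable.
\end{theorem}

Our second result concerns arbitrary groups. Call $(V,G)$
\emph{irreducible} if $V$ has no proper nonzero $G$-stable symplectic
subspace. Complex reflection groups are named as by Shephard and Todd,
and act on $V=\h\oplus\h^*$.

\begin{theorem}[Smoothings and Calogero--Moser]\label{main}
There is a finite list $\mathcal E$ of irreducible pairs, consisting of
$G_{24}$, $G_{25}$, $G_{26}$, $G_{32}$ and of pairs with $\dim V=4$,
such that the following are equivalent for every pair $(V,G)$ with no
direct factor in $\mathcal E$.
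\begin{enumerate}
\item $V/G$ is smoothable.
\item $\M_c$ is smooth for general $c\in C$.
\item $V/G$ has a projective symplectic resolution.
\end{enumerate}
If $(V,G)$ is irreducible and $\dim V=2n\geq10$, then these conditions
hold if and only if $G$ is the symmetric group $S_{n+1}$ or a wreath
product $K\wr S_n$ with $K\subset SL_2$.
\end{theorem}

We know of no pair for which the equivalence fails. However, we do not
prove it for the pairs in $\mathcal E$, and we do not make the
four-dimensional part of the list explicit.

We now state the results on which the two theorems rest. The theorems
are deduced from them at the end of this section.

\subsection{Flat deformations.}
Write $T^1(R)$ for the module of first order deformations of an algebra
$R$. When it is infinite-dimensional, a substitute for a versal family
is provided by the following notion, borrowed from Mather's theory of
stable unfoldings \cite{Ma}.

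\begin{defn}
A formal deformation $\RR$ of $R$ over $\C[[s_1,\dots,s_r]]$ is
\emph{stable} if its Kodaira--Spencer classes generate $T^1(R)$ as an
$R$-module.
\end{defn}

Every infinitesimal deformation of $R$ is then obtained from $\RR$ by
perturbing the equations $s_1=\dots=s_r=0$, see Lemma~\ref{stable}. In
Section~\ref{t1.sec} we prove the following counterpart of
\cite[Theorem 1.18]{GK}.

\begin{theorem}\label{versal}
For every finite $G\subset Sp(V)$, the flat deformations of the affine
scheme $V/G$ are unobstructed. The Calogero--Moser deformation extends
to a stable family over the formal neighborhood of $0$ in
$C\times\C^r$, for some $r$.
\end{theorem}

\subsection{Comparison with Calogero--Moser spaces.}
The embedding codimension $\ec R$ of a local ring is its embedding
dimension minus its dimension. Let $b(G)$ be the largest embedding
codimension of $V/G$ at a point other than the origin. Thus
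$b(G)\leq1$ when $\dim V=4$.

Let $R$ be the completed local ring of a variety $Z$ at a point $z$. Put
$$
\eps(Z,z)=\min_{\ZZ}\ \max_{\p\not\ni t}\ \ec\ZZ_\p ,
$$
where $\ZZ$ runs over the flat complete local $\C[[t]]$-algebras with
$\ZZ/t\ZZ\cong R$, and $\p$ runs over primes of $\ZZ$. If $R$ is rigid,
that is, $T^1(R)=0$, then $\eps(Z,z)=\ec R$.

\begin{theorem}\label{transfer}
If $V/G$ is smoothable, then $\eps(\M_c,z)\leq b(G)$ for all $c\in C$
and $z\in\M_c$.
\end{theorem}

A \emph{parabolic subgroup} $P\subset G$ is the stabilizer of a vector.
We let it act on the symplectic complement $V_P$ of $V^P$. For
resolutions, the next statement is due to Kaledin \cite{Ka} and
Verbitsky \cite{Ve}.

\begin{prop}\label{parab}
If $V/G$ is smoothable, then so is $V_P/P$ for every parabolic subgroup
$P$, and $G$ is generated by reflections.
\end{prop}

Both results are proved in Section~\ref{sm.sec}. Let $K\subset SL_2$ be
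finite and let $[K,K]\subset H\subset K$. Denote by
$G_n(K,H)\subset K\wr S_n$ the group of monomial matrices for which the
product of the nonzero entries lies in $H$. In particular,
$G(m,p,n)=G_n(\mu_m,\mu_{m/p})$. Let $Q_8$ be the quaternion group.

\begin{prop}\label{list}
The quotient $V/G$ is not smoothable for the following groups:
\begin{enumerate}
\item the dihedral groups $I_2(d)=G(d,d,2)$ with $d\geq5$;
\item $G(3,3,3)$ and the Weyl group of type $D_4$;
\item the Weyl group of type $F_4$;
\item $G(4,4,3)$;
\item $G_2(K,H)$ with $1\neq H\neq K$ and $(K,H)\neq(Q_8,\mu_2)$, and
$G_3(Q_8,\mu_2)$.
\end{enumerate}
\end{prop}

\begin{prop}\label{four}
Up to conjugacy, only finitely many irreducible groups
$G\subset Sp_4$ with smoothable quotient are not of the form
$K\wr S_2$.
\end{prop}

These are proved in Sections~\ref{list.sec} and~\ref{four.sec}.

\subsection{Proofs of Theorem~\ref{cox} and Theorem~\ref{main}.}
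A group as in Theorem~\ref{cox} has a parabolic subgroup of type $D_4$,
$F_4$ or $I_2(d)$ with $d\geq5$. So this theorem follows from
Propositions~\ref{parab} and~\ref{list}.

In Theorem~\ref{main}, (iii) implies (ii) by \cite[Corollary 1.21]{GK},
and (ii) implies (i) by restriction to a general line through $0\in C$.
Assume (i). By Proposition~\ref{parab}, $(V,G)$ is a product of
irreducible pairs, each generated by reflections and with smoothable
quotient. For $S_{n+1}$ and $K\wr S_n$, Hilbert schemes provide
symplectic resolutions. Proposition~\ref{four} accounts for the factors
of dimension $4$. It remains to go through Cohen's classification
\cite{Co} in dimension $2n\geq6$.

If $1\neq H\neq K$, then $G_n(K,H)$ has a parabolic subgroup listed in
Proposition~\ref{list}(v). If $H=1$, then $K$ is cyclic and
$G=G(m,m,n)$ with $m\geq2$. Apart from $G(2,2,3)=S_4$, such a group has
a parabolic subgroup $D_4$, $G(3,3,3)$, $G(4,4,3)$ or $I_2(m)$,
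according as $m=2,3,4$ or $m\geq5$.

Among the exceptional complex reflection groups, $G_{28}$ is $F_4$. The
groups $G_{23}$, $G_{27}$, $G_{30}$ have a parabolic subgroup $I_2(5)$,
the group $G_{29}$ has $G(4,4,3)$, the group $G_{31}$ has $G(4,2,2)$,
and $G_{33},\dots,G_{37}$ have $D_4$ \cite[Appendix C]{OT}. The other
four of rank $\geq3$ belong to $\mathcal E$.

Finally, there are seven primitive quaternionic groups. By the lists in
\cite[\S7]{BST}, each has a parabolic subgroup among $G(4,2,2)$,
$I_2(5)$, $G(3,3,3)$, $G(4,4,3)$ and $G_3(Q_8,\mu_2)$. \qed

\section{Generalities on flat deformations.}

Let $\Lambda$ be $\C$ or $\C[u^{\pm1}]$, and let $R$ be a flat
$\Lambda$-algebra of finite type. When $\Lambda=\C$ we also allow $R$ to
be a complete or analytic local algebra. Stable families over
$\Lambda[[s_1,\dots,s_r]]$ are defined using $T^1(R/\Lambda)$. Stability
is preserved by completion at a point.

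\begin{lemma}\label{stable}
Let $\RR$ be a stable family and $B$ a local Artin $\C$-algebra. The
flat deformations of $R$ over $\Lambda\otimes B$ are, up to isomorphism,
exactly the algebras
$$
(\RR\otimes B)/(s_1-F_1,\dots,s_r-F_r),\qquad F_a\in\RR\otimes\m_B .
$$
In particular, they are unobstructed. If $R$ is complete local, then
every deformation over $\C[[t]]$ has the form $\RR[[t]]/(s_a-tF_a)$.
\end{lemma}

\begin{proof}
These quotients are flat because $s_1,\dots,s_r$ is a regular sequence.
Let $B\to B'$ be a small extension with kernel $\C\eta$. Replacing $F_a$
by $F_a+\eta f_a$ changes the lifting from $B'$ to $B$ by
$\sum f_a\theta_a\in T^1$, where the $\theta_a$ are the Kodaira--Spencer
classes. Since $T^1$ acts transitively on the liftings, every
presentation over $B'$ extends to $B$. Now use induction, and pass to
the limit for the last claim.
\end{proof}

We shall often use a depth argument which goes back to Schlessinger
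\cite{Sc}. Let $Z$ be an affine Cohen--Macaulay scheme, $U\subset Z$ an
open subset with complement of codimension $\geq4$, and $M$ a maximal
Cohen--Macaulay module. Then
\begin{equation}\label{depth}
H^0(U,M)=M,\qquad H^1(U,M)=H^2(U,M)=0 .
\end{equation}
Consequently, if $M|_U$ is lifted flatly to an infinitesimal deformation
of $U$, then the global sections of the lift form a flat deformation of
$M$. We also recall from \cite{Sc} that isolated quotient singularities
of dimension $\geq3$ are rigid. They are therefore not hypersurfaces,
and have $\eps\geq2$.

Let $\Hf_c$ be the symplectic reflection algebra $\Hf_{0,c}$ of
\cite{EG}, a deformation of $\Hf_0=\C[V]\rtimes G$, and let $\e\in\C G$
be the averaging idempotent. By \cite{EG}, the variety
$\M_c=\Spec\e\Hf_c\e$ is normal and Cohen--Macaulay. The module
$\Hf_c\e$ and its endomorphism algebra, which is $\Hf_c$, are maximal
Cohen--Macaulay over it, and $\Hf_c$ has finite global dimension. If $c$
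is supported on a normal subgroup $N$, then the defining relations give
\begin{equation}\label{normal}
\M_c(G)=\M_c(N)/(G/N).
\end{equation}

\section{The case of $\dim V=2$.}\label{two.sec}

We collect some standard facts, see \cite{Sl}, \cite{CBH} and
\cite[\S3]{GK}. In this section and the next, linear functions on $V$
have degree $1/2$, so that the Calogero--Moser parameters have
degree $1$.

Let $1\neq\Gamma\subset SL_2$ be finite, with parameter space
$C_\Gamma$. The surface $\C^2/\Gamma$ is given in $\C^3$ by a weighted
homogeneous equation $F(w)=0$ of some degree $h$. The space
$T_\Gamma=T^1(\C^2/\Gamma)=\C[w]/(\partial_wF)$ has a homogeneous basis
$g_j$ of degrees $h-d_j$, where the $d_j\geq2$ are the degrees of the
Weyl group attached to $\Gamma$ by the McKay correspondence. The
Calogero--Moser deformation is
$$
F(w)+\sum\nolimits_j\chi_j(c)\,g_j(w)=0 .
$$
Here $\chi_j$ is homogeneous of degree $d_j$, and
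$\chi:C_\Gamma\to T_\Gamma$ is the quotient by the Weyl group. Call $c$
\emph{regular} if it lies on no root hyperplane. Then $\M_c$ is smooth
and $d\chi_c$ is invertible.

Let $K\subset SL_2$ be a finite group normalizing $\Gamma$. The above
data can be chosen $K$-equivariantly. The group $K$ permutes the simple
roots, so it fixes some regular $c$. For such $c$, the representation of
$K$ on $H^2(\M_c,\C)$ is the permutation representation on the
nontrivial conjugacy classes of $\Gamma$. An element
$k\in K\smallsetminus\Gamma$ acts on $\M_c$ nontrivially and
symplectically, hence with isolated fixed points. The Lefschetz formula
gives
\begin{equation}\label{lef}
|\M_c^k|=\text{the number of conjugacy classes of $\Gamma$ fixed by $k$}.
\end{equation}

\section{The computation of $T^1(V/G)$.}\label{t1.sec}

Put $R=\C[V]^G$. Let $V_i$ run over representatives of the $G$-orbits on
the set of fixed spaces of reflections. Let $\Gamma_i\subset SL_2$ be the
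pointwise stabilizer of $V_i$, and $N_i$ its normalizer in $G$. Then
$C=\bigoplus_iC_{\Gamma_i}^{N_i}$. Call $c\in C$ \emph{regular} if all
its components are. Choose $v_i\in V_i$ with stabilizer $\Gamma_i$, and
let $x$ denote coordinates on $V_i$ centered at $v_i$. Set
$$
\Kf=\bigoplus\nolimits_i(\C[V_i]\otimes C_{\Gamma_i})^{N_i},\qquad
\Tf=\bigoplus\nolimits_i(\C[V_i]\otimes T_{\Gamma_i})^{N_i}.
$$

Let $U\subset V/G$ be the union of the strata of codimension $\leq2$.
Along the $i$-th singular stratum it is \'etale locally
$V_i\times\C^2/\Gamma_i$. Restricting to these strata and applying
Hartogs' theorem on $V_i$, we get a map $T^1(R)\to\Tf$. A class in its
kernel is locally trivial on $U$. The tangent sheaf of $V/G$ is a direct
summand of the direct image of $\T_V$, so such a class vanishes by
\eqref{depth}. Thus
\begin{equation}\label{inj}
T^1(R)\subset\Tf .
\end{equation}

\subsection{Variable parameters.}
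Call a flat deformation $\Hf$ of $\Hf_0$ over a local Artin algebra $B$
\emph{central} if $\e\Hf\e$ is commutative. (The separable subalgebra
$\C G$ always lifts.) In this case $\Hf=\End_{\e\Hf\e}(\Hf\e)$, by
induction on the length of $B$. So $\Hf$ is an algebra over $\e\Hf\e$,
and can be completed at any point of $V/G$. Part (i) of the next
proposition is in the spirit of Losev's theorem on completions
\cite{Lo}.

\begin{prop}\label{central}\mbox{}
\begin{enumerate}
\item The completion of a central deformation at $v_i$ is a matrix
algebra over the completed symplectic reflection algebra of $\Gamma_i$
over the ring $B[[x]]$, with some parameter
$\tilde c\in C_{\Gamma_i}\otimes\m_B[[x]]$. Such a presentation over a
quotient of $B$ extends to $B$.
\item Central deformations are unobstructed, with tangent space $\Kf$.
\end{enumerate}
\end{prop}

\begin{proof}
By \cite{Fa} or \cite[\S6]{GK}, and since fixed spaces have even
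codimension,
\begin{align*}
\HH^2(\Hf_0)&=\Gamma(V,\Lambda^2\T)^G\oplus\Kf,\\
\HH^3(\Hf_0)&=\Gamma(V,\Lambda^3\T)^G\oplus
\bigoplus\nolimits_i(\Gamma(V_i,\T)\otimes C_{\Gamma_i})^{N_i}.
\end{align*}
The continuous Hochschild cohomology of a completion of $\Hf_0$ is
obtained by completing these $R$-modules.

Suppose that a central deformation has been lifted, as an associative
algebra, over a small extension. The commutator in $\e\Hf\e$ is then a
skew biderivation of $R$. Twisting the lift by a class in $\HH^2$
changes this biderivation by a linear function of the class. The
torsion summand $\Kf$ contributes nothing. The first summand maps
isomorphically onto the skew biderivations, because $V\to V/G$ is
\'etale in codimension one. Hence central lifts exist as soon as
associative lifts do, and any two differ by an element of $\Kf$.

The same holds for the completion at $v_i$, which is a matrix algebra
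over $\C[[V]]\rtimes\Gamma_i$. There the role of $\Kf$ is played by
$C_{\Gamma_i}\otimes\C[[x]]$, and its elements act by changing
$\tilde c$. This proves (i), by induction on the length of $B$. Since
$\tilde c$ can be lifted, an obstruction class in $\HH^3(\Hf_0)$
vanishes after completion at each $v_i$. It also vanishes at a point
with trivial stabilizer. By the formula for $\HH^3$, it is zero.
\end{proof}

Fix a regular $c$. Let $\Hf_u$ be the graded $\C[u]$-algebra with
parameter $uc$, and put $R_u=\e\Hf_u\e$ and $T^k_u=T^k(R_u/\C[u])$. Let
$\Kf_u\subset\HH^2(\Hf_u/\C[u])$ be the $R_u$-module of central first
order deformations. There is an $R_u$-linear map $\Kf_u\to T^1_u$.

Given homogeneous $\phi_1,\dots,\phi_r\in\Kf$,
Proposition~\ref{central} extends $\Hf_u$ to a central deformation over
$\C[[u,s_1,\dots,s_r]]$ whose derivative along $s_a$ at the origin is
$\phi_a$. All the steps can be made homogeneous. Then, modulo any power
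of $(s_1,\dots,s_r)$, the defining relations involve only finitely many
powers of $u$. So the family is defined over $\C[u][[s_1,\dots,s_r]]$.
In particular, $\Kf_u\to\Kf$ is surjective.

For each $i$ we fix a presentation of $\Hf_u$ at $v_i$ as in
Proposition~\ref{central}(i). Its parameter satisfies
$\tilde c\equiv uc\bmod u^2$, and the completion of $R_u$ at $v_i$ is
\begin{equation}\label{local}
\C[[x,w,u]]/(F_u),\qquad F_u=F+\sum\nolimits_j\chi_j(\tilde c)\,g_j .
\end{equation}

\begin{lemma}\label{generic}
The singular locus of $\M_c$ has codimension $\geq4$. If homogeneous
elements of $\Kf_u$ reduce to generators of the $R$-module $\Kf$, then
their images generate $T^1_u[u^{-1}]$, and hence $T^1(\M_c)$.
\end{lemma}

\begin{proof}
The value of any root on $\tilde c$ is $u$ times a unit, so the
hypersurface \eqref{local} is smooth where $u\neq0$. Thus the closure of
the singular locus of $\Spec R_u[u^{-1}]$ meets $V/G$ outside $U$. This
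closure is a cone, so its dimension is at most $\dim V-3$. This proves
the first claim.

Take a first order deformation of $R_u[u^{-1}]$. On the smooth locus,
$\Hf_u\e$ is a vector bundle with a $G$-action. By \eqref{depth} applied
to $\Hf_u=\End(\Hf_u\e)$, this bundle lifts equivariantly, and the
global endomorphisms of the lift form a flat deformation of
$\Hf_u[u^{-1}]$. It is central, and induces the given deformation. So
$\Kf_u\to T^1_u$ is surjective after inverting $u$.

Finally, an element of $\Kf_u$ with zero reduction has the form $u\xi$
with $\xi\in\HH^2(\Hf_u/\C[u])$. Since biderivations have no
$u$-torsion, $\xi\in\Kf_u$. Thus $\Kf_u/u\Kf_u=\Kf$, and the graded
Nakayama lemma applies. The statement about $\M_c$ follows because the
grading trivializes the family over a double cover of $\{u\neq0\}$.
\end{proof}

\subsection{Lifting first order deformations.}

\begin{prop}\label{lift}
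We have $T^1(R)=\Tf$, and the reduction map $T^1_u\to T^1(R)$ is
surjective.
\end{prop}

\begin{proof}
The algebra $\C[[x,w,u]]/(\partial_wF_u)$ is free over $\C[[x,u]]$ with
basis $g_j$. For the moment give $x$ degree $0$. Then all the terms of
$F_u$ and $\partial_xF_u$ have degree $\geq h$. Division by
$\partial_wF_u$ does not lower degrees. So for any multiple of $F_u$ or
$\partial_xF_u$, the coefficient of $g_j$ is divisible by $u^{d_j}$.
Restriction to the hypersurfaces \eqref{local} therefore defines a
$\C[u]$-linear map
$$
\rho:T^1_u\longrightarrow
\bigoplus\nolimits_{i,j}\ \C[[x]][u]/(u^{d_j})\cdot g_j ,
$$
which reduces modulo $u$ to the inclusion \eqref{inj}.

Write $\Tf=\bigoplus_d\Tf(d)$, where $\Tf(d)$ involves only the $g_j$
with $d_j=d$. We prove by induction on $d$ that every $\theta\in\Tf(d)$
is the reduction of some $\xi_\theta\in T^1_u$ with
$u^d\rho(\xi_\theta)=0$.

Lift $\phi=d\chi_c^{-1}(\theta)\in\Kf$ to $\Kf_u$, and let $\xi$ be the
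image of the lift in $T^1_u$. By Proposition~\ref{central}(i), near
$v_i$ this deformation varies $\tilde c$ in a direction congruent to
$\phi$ modulo $u$. Since $d\chi_j$ is homogeneous of degree $d_j-1$, the
equality
\begin{equation}\label{step}
u^k\rho(\xi)=u^{d-1}\theta
\end{equation}
holds with $k=0$.

Suppose that some $\xi$ satisfies \eqref{step} with $k\leq d-1$. Let
$\theta'\in\Tf$ be its reduction. For every component $\theta'(d')$ with
$d'\leq k$, subtract $\xi_{\theta'(d')}$ from $\xi$. This preserves
\eqref{step}. The components with $d'>k$ can be read off from
\eqref{step}. If $k<d-1$, they vanish. Then $\xi=u\xi'$, and $\xi'$
satisfies \eqref{step} with $k+1$. If $k=d-1$, the reduction of $\xi$ is
$\theta$, and we take $\xi_\theta=\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{versal}]
Apply the construction following Proposition~\ref{central} to a set of
generators of $\Kf$. By Lemma~\ref{generic}, this gives a stable family
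for $R_u[u^{-1}]$ over $\C[u^{\pm1}]$. So this algebra is unobstructed,
by Lemma~\ref{stable}.

By Proposition~\ref{lift} and the exact sequence
$$
T^1_u\longrightarrow T^1(R)\longrightarrow T^2_u
\stackrel{u}{\longrightarrow}T^2_u ,
$$
the module $T^2_u$ embeds in $T^2_u[u^{-1}]$. Hence the deformations of
$R_u$ relative to $\C[u]$ are unobstructed as well. Lift generators of
$T^1(R)$ to $T^1_u$, extend them to a formal family, and set $u=0$. We
obtain a stable family for $R$, so $R$ is unobstructed.

Finally, glue the Calogero--Moser family to a first order deformation
with $r$ parameters whose classes generate $T^1(R)$. The base is a
closed subscheme of $C\times\C^r$, and the family extends to the formal
neighborhood of the origin.
\end{proof}

\section{Smoothings.}\label{sm.sec}

For Cohen--Macaulay quotients of regular local rings, $\ec$ does not
increase under localization, and does not decrease on dividing by a
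regular sequence. It is preserved by flat local maps with regular closed
fiber.

\begin{proof}[Proof of Theorem~\ref{transfer}]
Let $\RR$ be the completion at the origin of the stable family of
Theorem~\ref{versal}. Let $s_a$ be linear coordinates on $C\times\C^r$,
and let $c_a$ be their values at $(c,0)$. By Lemma~\ref{stable}, the
completion of the given smoothing is $\RR[[t]]/(s_a-tF_a)$. Put
$$
\ZZ=\RR[[t,u]]/(s_a-tF_a-u^2c_a).
$$
This is a flat deformation over $\C[[t,u]]$. For $u=0$ it is the
smoothing, and for $t=0$ it is the completion of the family
$\M_{u^2c}$. Dilation by $u$ identifies $\M_c$ with $\M_{u^2c}$, so $z$
sweeps out a section of the latter family through the origin. Let
$\q\ni t$ be the corresponding prime of $\ZZ$.

Complete $\ZZ_\q$, and extend its coefficient field $\C((u))$ to an
algebraic closure $\Omega$. We get a deformation over $\Omega[[t]]$ of
the formal germ of $\M_c\otimes\Omega$ at $z$. The field $\Omega$ is
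isomorphic to $\C$ over a finitely generated field of definition of
$(\M_c,z)$. Both the completion and the field extension are regular
morphisms. Hence there is a prime $\p\subset\q$ with $t\notin\p$ and
$\ec\ZZ_\p\geq\eps(\M_c,z)$.

We have $\dim\ZZ/\p\geq2$, so a prime $\p'$ minimal over $\p+(u)$ is not
the maximal ideal. If $t\notin\p'$, then $\ZZ_{\p'}/(u)$ is regular. If
$t\in\p'$, then $\ZZ_{\p'}/(t,u)$ is a local ring of the formal germ of
$V/G$ at a non-closed point. In both cases
$\ec\ZZ_\p\leq\ec\ZZ_{\p'}\leq b(G)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{parab}]
Let $\Y$ be a smoothing. Near the image of a small vector with
stabilizer $P$, the special fiber is $V^P\times V_P/P$. Lift the
projection onto $V^P$ to a map $x$ defined locally on $\Y$. By Sard's
theorem, a general slice $\{x=x_0\}$ is smooth away from $t=0$. It is a
flat deformation of $V_P/P$. Near the point $(x_0,0)$ the function $t$
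has no nonzero critical values on the slice, so the slice is a
smoothing.

We prove the second claim by induction on $\dim V\geq4$, the case
$\dim V=2$ being trivial. Let $N$ be the subgroup generated by the
reflections, and suppose that $1\neq g\in G/N$. By induction, $N$
contains the stabilizers of all nonzero vectors. So $V/N\to V/G$ is
\'etale outside the origin. This cover of the punctured formal germ
extends to every infinitesimal thickening in $\Y$. By \eqref{depth}, we
obtain a flat $G/N$-equivariant deformation $\RR'$ over $\C[[t]]$ of the
completion of $R'=\C[V]^N$. It is normal, and its ring of invariants is
the completed local ring of $\Y$.

The ramification locus of this cover meets $\{t=0\}$ only in the closed
point, so it has dimension $\leq1$. Since $\Y$ is smooth for $t\neq0$,
purity of the branch locus shows that it is the closed point.

Choose homogeneous generators of $R'$ which are eigenvectors of $g$. Let
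$y_1,\dots,y_k$ be those whose eigenvalues $\zeta_a$ differ from $1$,
and lift them to eigenvectors in $\RR'$. The lifts cut out the fixed
locus of $g$, so the Koszul homology $H_*(y;\RR')$ has finite length.
The long exact sequence for multiplication by $t$ gives
$\sum(-1)^i\tr(g,H_i(y;R'))=0$. By Molien's formula, the same number
equals
$$
\prod_a(1-\zeta_a)\cdot\frac1{|N|}\sum_{w\in gN}\frac1{\det_V(1-w)} .
$$
The eigenvalues of each $w\in gN$ differ from $1$ and come in conjugate
pairs. So every determinant is positive, which is a contradiction.
\end{proof}

\section{Singularities which persist.}\label{list.sec}

In this section we prove Proposition~\ref{list}. We write $E_k$ for the
irreducible $SL_2$-module of dimension $k+1$.

\subsection{Dihedral groups.}
Let $G=I_2(d)$ with $d\geq5$, and write $V=\h\otimes\C^2\cong V^*$. The
quadratic invariants restrict to all the quadratic functions on the
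fixed plane of a reflection. For even $d$ we have $-1\in G$, so the
$R$-module $\Kf$ is generated by constants. By Lemma~\ref{generic}, the
Calogero--Moser family is then a stable deformation of $\M_c$ for
regular $c$.

For odd $d$, the module $\Kf$ is generated by constants and linear
functions, and we need algebras with linear parameters. Algebras of this
kind were studied in \cite{HOT}, and for symmetric groups in \cite{FK}.
For a reflection $s$, let $\alpha_s$ be a root of squared length $2$. As
$d$ is odd, we can choose nonzero vectors $m_s\in\h^s$ with
$gm_s=m_{gsg^{-1}}$.

\begin{lemma}\label{dunkl}
There is a linear combination $k$ of rotations, with
$gkg^{-1}=\det_\h(g)k$, such that the relations
$$
[a\otimes\xi,\,b\otimes\eta]=
\langle\xi,\eta\rangle\sum_s\alpha_s(a)\alpha_s(b)(c+m_s\otimes\ell)s
+\langle\xi,\ell\rangle\langle\eta,\ell\rangle(a\wedge b)\,k
$$
define a flat graded family of algebras $\Hf_{c,\ell}$, for $c\in\C$ and
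$\ell\in\C^2$, in which $\e\Hf_{c,\ell}\e$ is commutative.
\end{lemma}

\begin{proof}
The case $\ell=0$ is in \cite{EG}, and $SL_2$ permutes the nonzero
$\ell$ transitively. So fix $\ell\neq0$, identify $\h\otimes\ell$ with
the linear functions on $\h$, and choose $\xi$ with
$\langle\xi,\ell\rangle=1$. In
$\C[\h^{\rm reg}\times\h^*]\rtimes G$ consider the Dunkl operators
$$
D_a=y_a-\sum\nolimits_s\alpha_s(a)f_s\,s,\qquad f_s=(c+m_s)/\alpha_s ,
$$
where $y_a$ is the function on $\h^*$ given by $a\in\h$. They have the
commutators with $\h\otimes\ell$ which are required of $a\otimes\xi$.
In $[D_a,D_b]$ the terms involving $y$ cancel, leaving
$$
[D_a,D_b]=\sum\nolimits_{s,s'}
(\alpha_s\wedge\alpha_{s'})(a,b)\,f_s\cdot s(f_{s'})\,ss' .
$$
Fix a rotation $r\neq1$ and a reflection $\tau$, and put
$\sigma=\tau r$. In the coefficient of $r$, only the terms $s=\tau$ and
$s=\sigma$ have a pole along the mirror of $\tau$. Their sum is
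$(\alpha_\tau\wedge\alpha_\sigma)(a,b)\,
f_\tau\,(\tau(f_\sigma)-f_\sigma)$, which has no pole there. So the
coefficient is a polynomial. Its homogeneous parts have degrees $-2$,
$-1$ and $0$, so it is a constant independent of $c$. Thus
$[D_a,D_b]=(a\wedge b)k$, with $k$ as claimed.

The ordered monomials span $\Hf_{c,\ell}$. Their images under
$a\otimes\xi\mapsto D_a$ are linearly independent, as their leading
terms in $y$ show. This proves flatness, and embeds
$\e\Hf_{c,\ell}\e$ in $\C[\h^{\rm reg}\times\h^*]^G$.
\end{proof}

The derivatives of this family at $(0,0)$ are the constant and linear
generators of $\Kf$. By Lemma~\ref{generic}, the algebras
$\e\Hf_{c,\ell}\e$ form a stable deformation of $\M_c$ for $c\neq0$.

For either parity of $d$, let $\Hf$ be the family of algebras just
described, let $r$ be the dimension of its base, and put $P=\Hf\e$. We
claim that the locus $D\subset\Spec\e\Hf\e$ where $P$ is not locally
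free has dimension $\geq r$ at some point $z\in\M_c$ with $c$ regular.

For even $d$, every $\M_c$ is singular \cite{Go1,Be1}. At a singular
point $P$ is not free, because $\Hf_c$ has finite global dimension. So
$D$ dominates the base, and the claim follows.

For odd $d$, let $L$ be the two-dimensional representation on which the
rotations have weights $(d\pm1)/2$. There is a nonzero equivariant map
$\iota:\h\to\End L$, and $[\iota(a),\iota(b)]=(a\wedge b)J$ with $J$ a
nonzero traceless diagonal matrix. The element $k$ acts on $L$ as
$k_0J$ for some $k_0\in\C$. The element
$\sum_s\alpha_s(a)\alpha_s(b)s$ acts by zero, since $S^2\h$ has weights
$0,\pm2$, while the antidiagonal matrices have weights $\pm1$ modulo
$d\geq5$. Therefore
$$
a\otimes\xi\longmapsto\sqrt{k_0}\,\langle\xi,\ell\rangle\,\iota(a)
$$
makes $L$ an $\Hf_{c,\ell}$-module for all $(c,\ell)$. Where $P$ is
free, $\Hf$ is a matrix algebra of size $2d$ and has no such module. So
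$D$ contains a section over the base, which proves the claim.

Now let $\ZZ=\RR[[t]]/(s_a-tF_a)$ be any deformation of the formal germ
$(\M_c,z)$, presented as in Lemma~\ref{stable}. The $r$ equations cut
$D\times\Spec\C[[t]]$ in a set of dimension $\geq1$. This set meets
$\{t=0\}$ only in $z$, since $\M_c$ has isolated singularities. So it
contains a prime $\p\not\ni t$.

The ring $\ZZ_\p$ has dimension $4$, and its punctured spectrum $U$ is
regular. Over this ring $P$ is not free, and $P$ and $\End P=\Hf$ are
maximal Cohen--Macaulay. Hence $\Ext^2(P,P)=H^2(U,\End P)=0$. Over a
complete intersection, a finitely generated module with vanishing second
self-extension group has finite projective dimension \cite{ADS}, and
this would make $P$ free. So $\ZZ_\p$ is not a hypersurface, and
$\eps(\M_c,z)\geq2>b(G)$. Theorem~\ref{transfer} gives
Proposition~\ref{list}(i).

\subsection{The groups $G(3,3,3)$ and $D_4$.}
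We find the singularities by the covering method used for dihedral
groups in \cite{BBF}.

\begin{lemma}\label{orbit}
Let $c\neq0$. For $G=G(3,3,3)$, respectively $G=G(2,2,4)=D_4$, the
variety $\M_c$ has a point $z$ at which it is analytically isomorphic to
the closure of the minimal nilpotent orbit of $\mathfrak g_2$,
respectively $\mathfrak{so}_7$. For $D_4$ this is the only singular
point.
\end{lemma}

\begin{proof}
Write $G=G(m,m,n)$. By \eqref{normal}, $\M_c/\mu_m$ is a Calogero--Moser
space of $G(m,1,n)$. By \cite[\S11]{EG} and \cite[\S3]{Go2}, it is the
variety of semisimple modules of dimension $\alpha_\infty+n\delta$ over
a deformed preprojective algebra. The quiver is the cycle on
$0,\dots,m-1$, with a vertex $\infty$ attached to $0$. The parameter is
$\lambda_\infty=-n$, $\lambda_0=1$, and $\lambda_i=0$ otherwise.

A semisimple module is thus the sum of one simple module of dimension
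$\beta_\nu=\alpha_\infty+n\delta-\nu$ and of $\nu_i$ copies of the
one-dimensional module at each vertex $i=1,\dots,m-1$. Since $\beta_\nu$
is a root, $(\nu,\nu)\leq2n$. By \cite[\S4]{CB2}, the germ at this point
is the product of $\C^{2n-(\nu,\nu)}$ with the affine quiver variety of
type $A_{m-1}$ with dimension vector $\nu$ and framing
$(\nu,\alpha_i)$.

Take $\nu=2\alpha_1+\alpha_2$, respectively $\nu=2\alpha_1$. Then $\nu$
is dominant, $(\nu,\nu)=2n$, and $\beta_\nu$ is a positive real root
orthogonal to $\lambda$. So a module of dimension $\beta_\nu$ exists
\cite[Theorem 1.1]{CB1}. It is simple, because $(\nu',\nu')>2n$ for all
$\nu'>\nu$. The resulting germ is the nilpotent cone of
$\mathfrak{sl}_3$, respectively $\{X\in\mathfrak{sl}_4:X^2=0\}$.

The open orbit of this germ has fundamental group $\mathbb Z/m$, and the
germ is singular in codimension $2$. The map $\M_c\to\M_c/\mu_m$ is
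\'etale in codimension one, and $\M_c$ is smooth in codimension $2$. As
$m$ is prime, the germ of $\M_c$ is the universal cover. By \cite{BK},
this is the minimal orbit closure in the statement.

For $m=2$, all other points have $\nu=0$ or $\nu=\alpha_1$. There the
quotient is smooth or is $\C^6\times\C^2/\mu_2$, so $\M_c$ is smooth.
\end{proof}

Both cones are rigid. Indeed, let $O$ be the orbit, $X=\mathbb P(O)$,
$\theta$ the highest root, and $\alpha$ the simple root not orthogonal
to $\theta$. We have $T^1\subset H^1(O,\T)\cong H^1(O,\Omega^1)$. The
graded pieces of $\Omega^1_O$ are bundles on $X$, filtered by powers of
$\calo(1)$ and by one irreducible bundle of highest weight
$k\theta-\alpha$. The line bundles have no $H^1$. By Bott's theorem, the
last bundle has nonzero $H^1$ only if $k(\theta-\alpha)$ is dominant,
that is, only if $k=0$. In degree $0$ we get
$H^1(X,\Omega^1)/\C c_1(\calo(1))=0$.

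Hence $\eps(\M_c,z)$ is $14-6=8$, respectively $21-8=13$. By Weyl's
theorem, the invariants on $\h\otimes\C^2$ in types $A$ and $B$ are
generated by polarized power sums. So the embedding codimensions for
$A_1$, $A_2$, $A_3$, $B_3$ are at most $1$, $3$, $6$, $9$. This gives
$$
b(G(3,3,3))\leq3,\qquad b(D_4)\leq6,\qquad b(F_4)\leq9 .
$$
Now Theorem~\ref{transfer} proves Proposition~\ref{list}(ii).

\subsection{The group $F_4$.}
The Weyl group $G$ of type $F_4$ has a normal subgroup $N$ of type
$D_4$, with $G/N=S_3$. Take $c\neq0$ supported on $N$. By \eqref{normal}
and Lemma~\ref{orbit}, $\M_c(G)$ has a germ $Z=\overline O/S_3$, where
$O$ is the minimal orbit of $\mathfrak{so}_7$. We show that
$\eps(Z)\geq13$, which proves Proposition~\ref{list}(iii).

The automorphism group of the completed cone $\overline O$ is a
semidirect product of $\C^*\times SO_7$ and a pro-unipotent group. So we
may assume that $S_3$ acts linearly. One of its transpositions is the
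covering transformation of Lemma~\ref{orbit}, which is induced by an
orthogonal reflection of $\C^7$. Hence the action comes from
$\C^7=\C^5\oplus\C^2$, where $\C^5$ is trivial and $\C^2$ is the
reflection representation.

We have $\overline O=\mu^{-1}(0)/\!/SL_2$, where $\mu^{-1}(0)$ is the
$11$-dimensional complete intersection of the maps $\C^2\to\C^7$ with
isotropic image. So $Z=W/\!/SL_2$, where $W=\mu^{-1}(0)/S_3$ is
Cohen--Macaulay. The null cone consists of the maps of rank $\leq1$, and
has codimension $4$. If an element of $S_3$ preserves an isotropic plane
and has determinant $1$ on it, then it fixes that plane pointwise. So
$SL_2$ acts freely outside the null cone, and we get an $SL_2$-torsor
over the punctured germ $Z$.

The invariants of $S_3$ on $\C^2\otimes\C^2$ are generated by a copy of
$E_2$ and a copy of $E_3$, and the relations by $E_1\oplus E_2$
\cite[Theorem 1.6]{Bo}. The equation $\mu=0$ eliminates the generators
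$E_2$. Thus $W$ is defined in $E=E_1^{\oplus5}\oplus E_3$ by two
covariants, with values in $E_1$ and in $E_2$.

Let $\ZZ$ be a deformation of the formal germ $Z$ over $\C[[t]]$. By
\eqref{depth} applied to $W$, the bundles associated with our torsor
have no $H^1$ or $H^2$. So the torsor lifts to all orders, and the
functions on the lifts form a flat equivariant deformation of $W$.
Lifting generators and relations equivariantly, we find
$$
\ZZ=\bigl(\C[[t,E]]/(\Phi_1,\Phi_2)\bigr)^{SL_2},
$$
where $\Phi_k$ is a covariant with values in $E_k$. Since $-1$ acts on
$E$ by $-1$, the covariant $\Phi_1$ is odd and $\Phi_2$ is even. Both
vanish at $0\in E$, so the origin defines a prime $\p\not\ni t$, with
$\dim\ZZ_\p=8$.

To bound the embedding dimension at $\p$, we work over $\C((t))$. If
$\Phi_1$ has a linear term, we use it to eliminate one copy of $E_1$.
We are left with variables $(v,f)\in E_1^{\oplus a}\oplus E_3$. Either
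$a=4$ and the only relation is $\Phi_2$, or $a=5$ and $\Phi_1$ has order
$\geq3$.

The invariants of bidegrees $(2,0)$, $(3,1)$, $(2,2)$ span spaces of
dimensions $\binom a2$, $\binom{a+2}3$, $\binom{a+1}2$. They are
independent modulo decomposable invariants, because no quadratic
invariant involves $f$. Modulo terms of degree $>4$, the invariant
relations come from pairing $\Phi_2$ with the $\binom{a+1}2+a+1$
quadratic covariants of type $E_2$, and, if $a=5$, from pairing $\Phi_1$
with the $5$ linear covariants of type $E_1$. So the embedding dimension
is at least $21$ for $a=4$, and at least $34$ for $a=5$. In both cases
$\ec\ZZ_\p\geq13>b(F_4)$.

\subsection{The group $G(4,4,3)$.}
Here the obstruction is a monodromy. The stabilizer of a general vector
in the third coordinate plane is $P=G(4,4,2)=I_2(4)$. The corresponding
stratum is $L=(\C^2\smallsetminus0)/\mu_4$, with transversal slice
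$Y_P=V_P/P$.

Identify $E_2$ with $\C^3$, and $E_4$ with the traceless symmetric
$3\times3$ matrices. After scaling, the presentation of $Y_P$ in
\cite[Theorem 1.6]{Bo} reads
$$
Y_P=\{(q,S)\in E_2\oplus E_4:\ Sq=0,\ \adj S=(q,q)\,qq^T\}.
$$
Let $\U$ be the quotient by $SL_2$ of the space of quadruples
$(a,v_1,v_2,v_3)$, where $a$ is a quadratic form on $\C^2$ and
$v_i\in\C^2$. It is Cohen--Macaulay of dimension $6$. Its coordinate
ring is generated by the $S_{ij}=a(v_i,v_j)$, the vector $q$ of minors
$v_i\wedge v_j$, and $\Delta=\det a$. The ideal of relations contains
$Sq$ and $\adj S-\Delta qq^T$. It lies in $(S,q)^2$, since there are no
relations of degree $\leq2$ in the $v_i$.

The zero fiber of the map $(\tr S,\Delta-(q,q)):\U\to\C^2$ has dimension
$\geq4$ and is a subscheme of $Y_P$. So it equals $Y_P$, and the map is
flat. Let $\theta_1,\theta_2$ be its Kodaira--Spencer classes. They are
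linearly independent: a nonzero combination of them changes the
equations, and $E_2\oplus E_4$ carries no invariant vector field of that
degree. They lie in the two-dimensional space of constants in $\Tf$,
which generates $\Tf$. So the family $\U$ is stable.

The group $\mu_4$ is generated by ${\rm diag}(i,1,-i)$. This acts on
$V_P=\h\otimes\C^2$ as the product of an element of $SL_2$ and the
rotation of $\h$ by $\pi/4$. The rotation acts by
$(q,S)\mapsto(q,-S)$, so it changes the sign of $\theta_1$ and fixes
$\theta_2$. Let $\T^1$ be the sheaf of first order deformations of
$V/G$, and consider the line bundle
$\mathcal L=(\T^1\otimes\calo_L)/\calo_L\theta_2$. Its sections near the
origin are the holomorphic functions on a punctured ball in $\C^2$ with
$\phi(ix)=-\phi(x)$. By Hartogs' theorem such a function extends to the
ball and vanishes at $0$, hence along a curve. Thus \emph{$\mathcal L$
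has no nowhere vanishing section near the origin}.

Suppose that $\Y$ is a smoothing. Let $D\subset\Y$ be defined by the
Fitting ideal of the relative differentials which cuts out the points
where the fiber has embedding dimension $\geq10$. By
Lemma~\ref{stable}, near a point of $L$ and to any order in $t$, the
space $\Y$ is given in $\C^2\times\U\times\C$ by
$$
\tr S=tF_1,\qquad\Delta-(q,q)=tF_2 .
$$
We may take the $F_i$ to be functions of $t$ and of ten coordinates:
$x\in\C^2$, $q$, and the traceless part $S_0$ of $S$. The Fitting ideal
is generated by the partial derivatives of the relations with respect to
these coordinates, so it lies in $(S,q)$. The derivatives of $Sq$ with
respect to $S_0$ generate $(q)$, and those with respect to $q$ then give
$S$. Hence $D$ is locally the hypersurface $g(x,t)=0$, where
$g=tF_1|_{q=S_0=0}$. Since $D\subset\{t=0\}$, the function $g$ is $t^k$
times a unit. The integer $k\geq1$ is the order of nilpotency of $t$ on
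$D$, and is constant along $L$.

Given a germ $\theta=f_1\theta_1+f_2\theta_2$ of $\T^1$, modify
$\Y\bmod t^{k+1}$ by $-\theta$ in order $t^k$. This replaces $g$ by
$g-t^kf_1|_L$. The new Fitting subspace is flat over $\C[t]/(t^{k+1})$
exactly when the image of $\theta$ in $\mathcal L$ is
$(g/t^k)|_{t=0}\,\theta_1$. This condition does not depend on the local
presentation. So these local generators of $\mathcal L$ glue to a
nowhere vanishing section. The contradiction proves
Proposition~\ref{list}(iv).

\subsection{Monomial groups.}\label{mono.sub}
We use the normal subgroup $H^n$, as was done for resolutions in
\cite{BS}. Let $G=G_n(K,H)$ with $1\neq H\neq K$, and put $\bar K=K/H$.
Let $X$ be the Calogero--Moser surface of $H$ at a regular $K$-invariant
parameter. By \eqref{normal}, $X^n/(G/H^n)$ is a Calogero--Moser space
of $G$.

Unless $(K,H)=(Q_8,\mu_2)$, there is an element $1\neq k\in\bar K$ such
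that $X^k$ meets at least two $\bar K$-orbits. This follows from
\eqref{lef}, in three cases.
\begin{itemize}
\item If $K$ is cyclic, then it lies in a torus which acts on $X$. So
$K$ acts trivially on $X^k$, which has $|H|\geq2$ points.
\item If $K$ is not cyclic and $|\bar K|$ is prime, then $-1\in H$. So
$|X^k|\geq2$, and $\bar K=\langle k\rangle$ acts trivially on $X^k$.
\item Otherwise $K$ is binary dihedral of order $4m$ with $m\geq3$, and
$H=\mu_m$. For $k\in\mu_{2m}\smallsetminus\mu_m$ we have $|X^k|=m$,
while the orbits in $X^k$ have at most two points.
\end{itemize}
Let $n=2$, and take $x,x'\in X^k$ in different orbits. The stabilizer of
$(x,x')$ in $G/H^2$ is nontrivial and consists of pairs
$(k_1,k_1^{-1})$. It acts freely on the nonzero tangent vectors. So we
get an isolated quotient singularity, and $\eps\geq2>b(G)$.

Now let $G=G_3(Q_8,\mu_2)$. Then $X$ is an affine quadric, and the three
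involutions in $\bar K$ fix three disjoint pairs $\pm x_i$, each of
which is an orbit. The stabilizer of $(x_1,x_2,x_3)$ has order $2$ and
gives the singularity $\C^6/\mu_2$, for which $\eps=15$. The maximal
parabolic subgroups are $A_2$, $A_1\times A_1$, and $G_2(Q_8,\mu_2)$,
which has order $32$. Let $p_1,p_2,p_3$ be the quadratic semi-invariants
of $Q_8$. The quartic invariants $p_i(v)^2+p_i(v')^2$ and
$p_i(v)p_i(v')$ of $G_2(Q_8,\mu_2)$ vanish simultaneously only at $0$.
So its ring of invariants is free of rank $4^4/32=8$ over a polynomial
subring, and $b(G)\leq7$. In both cases Theorem~\ref{transfer} applies,
and the proof of Proposition~\ref{list} is complete. \qed

\section{The case of $\dim V=4$.}\label{four.sec}

Let $\dim V=4$ and let $V/G$ be smoothable. By Theorem~\ref{transfer},
no Calogero--Moser space of $G$ has an isolated quotient singularity.

\begin{lemma}\label{lagr}
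Suppose that $G$ preserves an unordered pair $\{\h,\h^*\}$ of
complementary Lagrangian planes, and that $G_0=G\cap GL(\h)$ has index
$2$. If $G_0$ contains a reflection, then it is generated by
reflections.
\end{lemma}

\begin{proof}
Let $N\neq1$ be generated by the reflections in $G_0$. Let $c$ be $1$ on
these reflections and $0$ on the others. We use baby Verma modules as in
\cite{Go1}. On vectors killed by $\h$, the central Euler element of
$\Hf_c(N)$ acts, up to a nonzero factor, as
$\sum_s2(1-\lambda_s)^{-1}s$, where $\lambda_s$ is the nontrivial
eigenvalue of $s$ on $\h^*$. The part of this sum belonging to a mirror
with stabilizer of order $m$ has eigenvalue $m-1$ on the trivial
character, and $m-3,\dots,1-m$ on the others. So the Euler element
separates the trivial representation of $N$ from all the others.

Consider the baby Verma module $\Delta=\C[\h]/(\C[\h]^N_+)$. It has no
invariants of positive degree, so only the constants are killed by
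$\h$. Hence $\Delta$ is simple. As it has dimension $|N|$, it is
supported at an Azumaya point $x\in\M_c(N)$. Such a point is smooth and
carries no other simple module.

The group $G_0$ fixes $x$. An element of $G\smallsetminus G_0$
interchanges $\h$ and $\h^*$, and the vectors of $\Delta$ killed by
$\h^*$ span a nontrivial character of $N$. So such an element moves $x$.

The action of the center on the Verma module $\C[\h]$ gives a closed
embedding $\h/N\subset\M_c(N)$ sending $0$ to $x$. It is equivariant for
$G_0$ and for the scalars in $GL(\h)$. The scalars preserve the
symplectic form and have weights of one sign on $E=T_0(\h/N)$. So $E$ is
Lagrangian, and the tangent space at $x$ is $E\oplus E^*$. The group
$G_0/N$ acts freely on $E\smallsetminus0$, because a nontrivial element
fixing a nonzero vector of $\h$ is a reflection. If $G_0\neq N$, then by
\eqref{normal} the image of $x$ in $\M_c(G)$ is an isolated quotient
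singularity, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{four}]
It suffices to bound the order of $G$, assuming that $G$ is not a wreath
product. By Proposition~\ref{parab}, $G$ is generated by reflections. By
Jordan's theorem, it has a normal abelian subgroup $B$ of bounded index.
We may assume that $|B|>4$. Let $\alpha^{\pm1},\beta^{\pm1}$ be the
weights of $B$ on $V$. By irreducibility these two pairs are equal or
are interchanged by $G$. So neither weight has order $\leq2$, and there
are two cases.

\emph{Case 1: $B$ has two Lagrangian weight spaces $\h$ and $\h^*$.}
Then $G_0=G\cap GL(\h)$ has bounded image in $PGL(\h)$. If $G_0$ is
generated by reflections, then these have bounded order, so $\det G_0$
and $G$ are bounded. Otherwise, by Lemma~\ref{lagr}, $G_0$ contains no
reflections. The stabilizer of $\{\h,\h^*\}$ is
$(O_2\times SL_2)/\mu_2$, acting on $\C^2\otimes\C^2$, and its
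reflections outside $GL(\h)$ lie in $O_2$. So $G$ is dihedral, and is
bounded by Proposition~\ref{list}(i).

\emph{Case 2: $B$ has four distinct weights.} Then $G$ normalizes a
maximal torus $T=\C^*\times\C^*$. Some reflection in $G$ interchanges
the two symplectic coordinate planes, and we may take it to be the
transposition. Put $A=G\cap T$, and let $\mu_m\times\mu_m$ be the
subgroup generated by the reflections in $A$. The group $G/A$ is a
reflection subgroup of the Weyl group of $Sp_4$, of order $2$, $4$ or
$8$. If its order is $2$, then $G=G(mp,p,2)$, and
Proposition~\ref{list}(i) and (v) apply. If its order is $8$, then $G$
contains a reflection $(j,1)$ with $j\notin\C^*$.

Suppose that $m\geq4$. Take a Calogero--Moser surface $X$ of $\mu_m$
with a regular parameter invariant under inversion. It has an equation
$xy=f(z)$, where $f$ has $m$ simple roots. The torus of $SL_2$ scales
$x$ and $y$, and the rest of its normalizer sends $z$ to $-z$. Choose
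nonzero roots $z_1\neq\pm z_2$. The corresponding $T$-fixed point of
$X\times X$ has stabilizer $A/(\mu_m\times\mu_m)$, which acts freely on
the nonzero tangent vectors. By \eqref{normal} this stabilizer must be
trivial, so $A=\mu_m\times\mu_m$. If $|G/A|=8$, then
$G=\langle\mu_m,j\rangle\wr S_2$. If $|G/A|=4$, then $G=G_2(K,\mu_m)$
with $|K/\mu_m|=2$, which Proposition~\ref{list}(v) excludes.

Suppose finally that $m\leq3$, and let $(a,b)\in A$. If $|G/A|=8$, then
the commutators with $(j,1)$ and $(1,j)$ show that $a^2,b^2\in\mu_m$. If
$|G/A|=4$, then Lemma~\ref{lagr} applies to both pairs of complementary
Lagrangian coordinate planes. It gives $ab\in\mu_m$ for one pair and
$a/b\in\mu_m$ for the other. In either case $A$ is bounded, and hence so
is $G$.
\end{proof}

\end{document}
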